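\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\title{Cartesian factors of polytopal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeifle, Pilaud and Santos proved that all Cartesian factors of the graph of a simple polytope are graphs of simple polytopes. We extend their theorem to arbitrary polytopes: if the graph of a $d$-polytope has maximum degree~$d+k$, then at most $2k(k+1)$ of its factors fail to be graphs of simple polytopes. The bound drops to~$2k$ when the squares of the product are planar, and it cannot drop below~$k$.

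We then show that the exceptional factors are subject to no topological restriction. The bounded graph of any pointed polyhedron becomes polytopal when multiplied by a large cube, and every connected graph has a subdivision, with at most six new vertices per edge, which is a factor of a polytopal graph.
\end{abstract}

\maketitle

The graph of a product of polytopes is the Cartesian product of their graphs. Conversely, what can be said about the factors when the graph of a polytope happens to be a product? Call a graph \emph{polytopal} if it is the graph of a polytope, and \emph{simply polytopal} if this polytope can be chosen simple. The main theorem of Pfeifle, Pilaud and Santos~\cite[Theorem~2.3]{PPS} says that the factors of a simply polytopal graph are simply polytopal. The same paper shows that simplicity cannot just be omitted, since a polytopal graph times the graph of a regular subdivision is polytopal under mild conditions~\cite[Proposition~2.8]{PPS}. More recently, Maffucci listed the products which are graphs of $3$-polytopes~\cite[Proposition~1.9]{Maf}.

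In the first part of this paper, we remove the simplicity hypothesis at the price of a bounded number of exceptional factors. The bound depends only on the difference~$k$ between the maximum degree and the dimension, and the case~$k=0$ is the theorem of~\cite{PPS}. All vertices may be non-simple, so bounding~$k$ is much weaker than bounding the excess degree of~\cite{PUY}, which is a sum over all vertices. Section~\ref{subsec:local} gives a criterion, checked at a single vertex, for a factor to be the graph of a simple face. Section~\ref{subsec:count} counts the factors which can violate it.

The second part asks which graphs occur as exceptional factors. In Section~\ref{subsec:cube}, we characterize the factors which can be realized with parallel edges in the other factor: they are the bounded graphs of polyhedra. They include all trees, all connected chordal graphs, and all graphs with a vertex adjacent to every other one. In Section~\ref{subsec:subdivisions}, we go beyond this class and prove that every connected graph is a factor after subdivision. Section~\ref{subsec:questions} states the two questions that we could not settle.

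We write $\gr(P)$ for the graph of a polytope~$P$ and $G\times H$ for the Cartesian product of graphs. For general facts on polytopes and Gale duality, see~\cite{Zie}.


\section{Simply polytopal factors}

A \emph{mixed square} of $G_1\times\dots\times G_n$ is a $4$-cycle obtained as the product of two edges from different factors, all other coordinates being fixed. In a polytope with this graph, the square is \emph{planar} if its vertices lie in an affine plane. It need not be a face.

\begin{theorem}\label{theo:main}
Let $P$ be a $d$-polytope whose graph is a product $G_1\times\dots\times G_n$ of maximum degree~$d+k$. There is a set $I$ of at most $2k(k+1)$ indices such that $G_i$ is simply polytopal for all~$i\notin I$, and $\prod_{i\notin I}G_i$ is the graph of a simple face of~$P$. If all mixed squares are planar, one can take $|I|\le 2k$.
\end{theorem}

In other words, a product with many bad factors can only be realized in a dimension well below its degree:

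\begin{corollary}
If a product of $n$ graphs, none of them simply polytopal, has maximum degree~$\Delta$ and is the graph of a $d$-polytope, then $d\le\Delta-\frac12\big(\sqrt{2n+1}-1\big)$.\qed
\end{corollary}

\subsection{A criterion at one vertex}\label{subsec:local}

\begin{definition}
A set $S$ of edges at a vertex $x$ of a polytope is \emph{simple} if it is the set of all edges at~$x$ of a face of dimension~$|S|$ containing~$x$.
\end{definition}

The cone of this face at~$x$ is simplicial, so subsets of simple sets are simple.

\begin{lemma}\label{lem:local}
Let $P$ be a polytope with graph $G\times H$, let $x=(v_0,h)$ be a vertex of maximum degree, and let $S$ be the set of $G$-edges at~$x$. Assume that $S$ is simple, and that
\begin{enumerate}[(a)]
\item $S\cup\{f\}$ is simple for every $H$-edge $f$ at~$x$, or
\item all mixed squares of $G\times H$ are planar.
\end{enumerate}
Then $G\times\{h\}$ is the graph of a simple face of~$P$.
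\end{lemma}

\begin{proof}
Let $\Delta$ be the degree of~$x$. The number $\delta=|S|$ is the maximum degree of~$G$. Let $F$ be the $\delta$-face defined by~$S$.

In case~(a), there are $\Delta-\delta$ faces of dimension $\delta+1$ containing~$F$, one for each~$f$, and any two of them intersect in~$F$. Consider any vertex~$y$ of~$F$. The face~$F$ has at least~$\delta$ edges at~$y$, and each of these larger faces has at least one more. As $y$ has degree at most~$\Delta$, equality holds throughout and no other edge contains~$y$. Thus the edges of~$F$ at~$y$ together with any other edge at~$y$ form a simple set. In particular,
\begin{equation}\label{eq:angle}
\text{an edge of $F$ at $y$ and an edge leaving $F$ at $y$ lie in a common $2$-face.}
\end{equation}

We now treat both cases. Let $y=(v,h)$ be a vertex of~$F$ at which the edges of~$F$ are exactly the $G$-edges, and let $y'=(v',h)$ be a neighbor of~$y$. We claim that $y'$ has the same property. Suppose that $F$ contains an $H$-edge from~$y'$ to $z'=(v',h')$, and put $z=(v,h')$. Then $z\notin F$, since $yz$ is not an edge of~$F$. The square $yy'z'z$ is planar. In case~(b) this is the hypothesis. In case~(a), \eqref{eq:angle} gives a $2$-face through $y',y,z$ and a $2$-face through $y',z',z$, and these coincide because they share the non-adjacent vertices $y'$ and~$z$. (This is the argument used for $4$-cycles of simple polytopes in~\cite{PPS}.) Hence $z$ lies in the affine hull of $y,y',z'$, and so in~$F$, a contradiction.

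All edges of $F$ at~$y'$ are therefore $G$-edges. There are at least~$\delta$ of them, so they are all the $G$-edges at~$y'$, and their number is~$\delta$. Since $G$ is connected, $\gr(F)=G\times\{h\}$ and $F$ is simple.
\end{proof}

\subsection{Counting the exceptions}\label{subsec:count}

Let $u_1,\dots,u_{d+k}\in\R^d$ be the edge vectors at a vertex of a $d$-polytope, and let $g_1,\dots,g_{d+k}\in\R^k$ be their Gale transform. Thus the linear dependencies of the~$g_j$ are the vectors $(\psi(u_j))_j$, where $\psi$ is a linear functional.

\begin{observation}\label{obs:gale}
A set $S$ of edges is simple if and only if $\{g_j\mid j\notin S\}$ positively spans~$\R^k$.
\end{observation}

\begin{proof}
The set $S$ comes from a face exactly when these vectors have a strictly positive dependency. It is linearly independent exactly when they span~$\R^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
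Take the Gale transform at a vertex of degree~$d+k$. The empty set and all singletons are simple, so the $g_j$ positively span~$\R^k$, even after any one of them is deleted. A minimal positively spanning family in~$\R^k$ has at most $2k$ elements~\cite{Dav}. Let $J$ be the index set of such a subfamily. For each $j\in J$, Carath\'eodory's Theorem writes $g_j$ as a non-negative combination of at most~$k$ vectors $g_i$ with $i\ne j$. Adding their indices to~$J$ gives a set~$J'$ of size at most $2k(k+1)$, whose vectors still positively span~$\R^k$ after any one deletion.

Let $I$ be the set of factors having an edge in~$J'$. By Observation~\ref{obs:gale}, Lemma~\ref{lem:local}(a) applies to $G=\prod_{i\notin I}G_i$, and also to $G=G_i$ for each~$i\notin I$. If all mixed squares are planar, use $J$ instead of~$J'$ and apply Lemma~\ref{lem:local}(b).
\end{proof}

\begin{example}[Polytopes with $k$ exceptional factors]\label{exm:lower}
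There is a non-polytopal $4$-regular graph~$H$ such that $K_2\times H$ is the graph of a $4$-polytope, in which all copies of~$K_2$ are parallel~\cite[Example~2.9]{PPS}. The $k$th power of this polytope has dimension~$4k$, is $5k$-regular, has planar mixed squares, and has $k$ non-polytopal factors. The bound~$2k$ is thus optimal up to a factor of two.
\end{example}

\begin{remark}
Families such as~$J'$ are the positively $2$-spanning configurations studied by Marcus~\cite{Mar}. We have not optimized the constant in their size. Minimal ones can have size quadratic in~$k$~\cite{WZ}, so a better choice of~$J'$ alone does not give a linear bound.
\end{remark}


\section{Non-polytopal factors}

For a real function $\varphi$ on the vertices of a graph, let $\Max(\varphi)$ be the set of vertices where it is maximal. We say that $\varphi$ \emph{exposes} this set, and we identify an edge with its pair of endpoints.

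\begin{definition}
A \emph{height system} on a graph is a convex cone~$\cC$ of functions on its vertices, not necessarily closed, such that each function of~$\cC$ exposes a connected set, and each vertex and each edge is exposed by some function of~$\cC$.
\end{definition}

\subsection{Product with a cube}\label{subsec:cube}

The \emph{bounded graph} of a pointed polyhedron consists of its vertices and bounded edges. The graph of a regular subdivision is the special case where the recession cone is a ray. In~\cite[Proposition~2.8]{PPS}, the lifting function of the subdivision is used to rescale copies of a polytope. We use the same device with many functions at once.

\begin{theorem}\label{theo:cube}
For a connected graph $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is the bounded graph of a pointed polyhedron.
\item $H$ has a height system.
\item For all large~$r$ and every product $Q=P_1\times\dots\times P_r$ of polytopes of positive dimension, $\gr(Q)\times H$ is the graph of a polytope of dimension~$\dim Q$ in which, for each edge~$e$ of~$Q$, the edges $e\times\{h\}$ are parallel.
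\item For some graph~$G$, the product $G\times H$ is the graph of a polytope in which, for each edge~$e$ of~$G$, the edges $e\times\{h\}$ are parallel.
\end{enumerate}
In particular, the product of such a graph with the graph of a large cube is polytopal.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take the linear functionals which are bounded above on the polyhedron. They expose the vertex sets of its faces, and the bounded graph of each face is connected.

(ii)$\Rightarrow$(iii). Choose functions of the system exposing all vertices and edges, and add constants to make them positive. List them as $\varphi_1,\dots,\varphi_r$, each one at least twice. For non-zero $\alpha\in\R_{\ge0}^r$, the function $\varphi_\alpha=\sum\alpha_i\varphi_i$ exposes a connected set. Moreover, each vertex and each edge is exposed by some $\varphi_\alpha$ with all $\alpha_i>0$. Indeed, add a small multiple of $\sum\varphi_i$ to the function exposing it, and in the case of an edge restore the tie with a small multiple of the function exposing one endpoint. Because of the repetitions, we may also require that one prescribed~$\alpha_i$ be zero and the others positive.

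Place the origin in the interior of each~$P_i$. For a vertex $p=(p_1,\dots,p_r)$ of~$Q$ and a vertex $h$ of~$H$, put
\[
\rho(p,h)=\big(\varphi_1(h)p_1,\dots,\varphi_r(h)p_r\big).
\]
Let $c=(c_1,\dots,c_r)$ be a non-zero functional and $\alpha_i=\max_{P_i}c_i$, so that $\alpha_i>0$ unless $c_i=0$. Among the points $\rho(p,h)$, the functional $c$ is maximal exactly when $p$ maximizes~$c$ on~$Q$ and $h\in\Max(\varphi_\alpha)$.

Each vertex of $Q$ is exposed by a functional with no zero block~$c_i$, and each edge by one with at most one. Rescaling the blocks keeps this face and gives the non-zero~$\alpha_i$ any positive values. Hence the $\rho(p,h)$ are distinct vertices of their convex hull, and all edges of $\gr(Q)\times H$ are edges of it. There are no other edges, since a two-element set $\Max(\varphi_\alpha)$ is an edge of~$H$. The claims on dimension and parallelism are clear from the formula.

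(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i). Let $P$ be the polytope and fix a vertex $v$ of~$G$. The mixed squares are convex trapezoids and $H$ is connected, so the set~$D$ of unit vectors of the $G$-edges leaving $(v,h)$ does not depend on~$h$. Let $\Pi=\conv\{(v,h)\mid h\in V(H)\}+\cone(D)$. The cone of $\Pi$ at $(v,h)$ is contained in that of~$P$ and contains all its extreme rays, so these cones are equal. Thus the vertices of~$\Pi$ are the points $(v,h)$, the $H$-edges between them are edges of~$\Pi$, and all other edges of~$\Pi$ are rays with direction in~$D$.
\end{proof}

A vertex $x$ is \emph{dominated} by a neighbor~$y$ if all other neighbors of~$x$ are adjacent to~$y$. A graph is \emph{dismantlable} if deleting dominated vertices one at a time reduces it to a point. Examples are trees (known to be bounded graphs, see~\cite{EL}), connected chordal graphs, and graphs with a vertex adjacent to all others.

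\begin{corollary}\label{coro:dismantlable}
Every dismantlable graph has a height system, so its product with the graph of a large cube is polytopal.
\end{corollary}

\begin{proof}
Let $y$ dominate~$x$ in~$H$, and let $\cC$ be a height system on~$H-x$. Take all extensions $\varphi$ of functions of~$\cC$ such that $\varphi(x)+\varphi(u)<2\varphi(y)$ for each vertex $u\ne x$ not adjacent to~$x$. If $x\in\Max(\varphi)$, no such~$u$ lies in $\Max(\varphi)$. Hence $\Max(\varphi)$ is always connected.

Let $\psi_\eps\in\cC$ expose the vertex or edge~$\eps$. It still does so if we give $x$ a very low value. Giving $x$ the value $\max\psi_y$ in~$\psi_y$ exposes~$xy$, and a slightly higher value exposes~$x$. For another neighbor~$a$ of~$x$, take $\psi_{ya}+\eta\psi_a$ with $\eta>0$ small, and give $x$ the same value as~$a$. This exposes~$xa$.
\end{proof}

\begin{example}[Graphs with connected medians]
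These are the graphs in which every non-negative combination of the distance functions $d(v,\cdot)$ has a connected set of minimizers~\cite{BC}. They include all median graphs. The negatives of these combinations form a height system, since $-d(u,\cdot)-d(v,\cdot)$ exposes $\{u,v\}$ when $u$ and $v$ are equal or adjacent.
\end{example}

\subsection{Subdivided graphs}\label{subsec:subdivisions}

Not every connected graph is a bounded graph. Consider two vertices joined by three internally disjoint paths of length at least two. The complex of bounded faces of a pointed polyhedron is contractible~\cite{JKPZ}, so two of the three cycles would have to be $2$-faces, and they would share more than an edge. We can get around this obstruction by filling different cycles in different copies of the graph.

\begin{theorem}\label{theo:subdivision}
Let $H$ be a subdivision of a connected graph in which every edge outside some spanning tree has received at least six new vertices. Then there is a tree~$G$ such that $G\times H$ has a height system. Consequently, $\gr([0,1]^r)\times G\times H$ is the graph of an $r$-polytope for all large~$r$.
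\end{theorem}

\begin{corollary}
Every connected graph is homeomorphic to a Cartesian factor of a polytopal graph.\qed
\end{corollary}

Absorbing surplus vertices in the spanning tree, we view $H$ as a tree~$T_0$ with $m$ \emph{ears} attached. By Corollary~\ref{coro:dismantlable} we may assume $m\ge1$. Ear~$e$ is a path between two vertices of~$T_0$, with interior vertices
\[
a_e,\ a_e',\ a_e'',\ b_e'',\ b_e',\ b_e
\]
in this order. We call $a_e$ and $b_e$ its \emph{feet}, and omit the index when it is clear. Deleting $x''$ for all feet~$x$ leaves a tree~$T$. Give length $L\ge1$ to the edges between the feet and~$T_0$, and length~$1$ to the other edges of~$T$. Let $Z_e$ be the path of~$T$ from $b_e'$ to~$a_e'$, and let $u_e$ be the signed distance on~$Z_e$ from its midpoint, positive at~$a_e$.

A function on the vertices of a tree with edge lengths is \emph{strictly concave} if its slope strictly decreases along every path of two edges. It then exposes a vertex or an edge, and strictly decreases away from it. Any function on a subtree has a \emph{steep extension}, which is strictly concave on all two-edge paths not contained in the subtree: add the missing vertices one at a time, with very low values.

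Fix a positive strictly convex function $\lambda$ on~$T_0$, for instance one plus the squared distance to a vertex, and a number $\Lambda\ge2\max\lambda$. Extend it by
\[
\lambda(x)=\mu:=\Lambda L,\qquad \lambda(x')=\mu':=\mu+2\Lambda\qquad\text{for every foot }x.
\]
Its slope from $T_0$ to a foot lies in $[\Lambda/2,\Lambda)$, while its slopes in~$T_0$ have absolute value less than~$\Lambda/2$. So $\lambda$ is strictly convex on~$T$.

Let $E_e$ be the space of functions on~$T$ whose restriction to~$Z_e$ has the form $\alpha+\beta u_e+c\lambda$. A function $g$ on~$T$ is \emph{balanced} if, for each ear~$e$, it agrees on $a,a',b,b'$ with a function of~$E_e$. Equivalently,
\begin{equation}\label{eq:balanced}
\frac{g(a)-g(b)}{u_e(a)}=\frac{g(a')-g(b')}{u_e(a)+1}.
\end{equation}
An ear can always be balanced by lowering $g$ at one of the leaves $a',b'$, and this preserves strict concavity.

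\begin{lemma}\label{lem:peaks}
If $L$ is large, then for each ear~$f$ and each vertex or edge $\eps$ of~$T$, there is a balanced strictly concave function $g_\eps$ on~$T$ which exposes~$\eps$ and equals $-\lambda+\beta u_f$ on~$Z_f$, for some $|\beta|<3\Lambda$.
\end{lemma}

\begin{proof}
The slopes of $\lambda$ along $Z_f$ increase strictly and lie in $[-2\Lambda,2\Lambda]$. So any vertex or edge of~$Z_f$ is exposed on~$Z_f$ by such a function $-\lambda+\beta u_f$. If $\eps\subset Z_f$, extend steeply and balance the other ears.

Otherwise, let $y\in T_0$ be the vertex of~$Z_f$ nearest to~$\eps$, and choose $\beta$ so as to expose~$y$ on~$Z_f$. Continue from $y$ to~$\eps$ with small, positive, strictly decreasing slopes, and with slope zero on~$\eps$ if it is an edge. Extend steeply. By the bounds on the slopes of~$\lambda$, the values on~$T_0$ and all slopes outside~$Z_f$ can be chosen independently of~$L$. Balance the other ears by lowering a leaf. This keeps $\eps$ exposed, except possibly for an ear~$e$ with a leaf in~$\eps$, say $a'\in\eps$.

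For that ear, let $s>s'\ge0$ be the successive slopes from $T_0$ to $a$ and~$a'$, and let $-t$ and $-t'$ be those from $T_0$ to $b$ and~$b'$. We redefine $t'$ by~\eqref{eq:balanced}, which reads $s'+t'=(g(a)-g(b))/u_e(a)$. The right-hand side tends to $s+t$ as $L\to\infty$. Thus $t'>t$ for large~$L$, which is strict concavity at~$b$.
\end{proof}

Fix such an~$L$. Form a sequence $\lambda_1,\dots,\lambda_N$ by listing, for each $y\in T_0$, the three consecutive terms
\[
\lambda+\eta\mathbf 1_y,\qquad \lambda-2\eta\mathbf 1_y,\qquad \lambda+\eta\mathbf 1_y,
\]
and ending with $\lambda_N=\lambda$. Here $\eta>0$ is so small that all terms are positive and strictly convex. Their span contains each $\mathbf 1_y$ with $y\in T_0$, while $\sum\lambda_l$ and $\sum l\lambda_l$ are positive multiples of~$\lambda$. Therefore, for every balanced~$q$ and every ear~$e$, there is a strictly decreasing sequence $(\sigma_l)$ with
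\begin{equation}\label{eq:correction}
q+\sum_{l=1}^N(\sigma_l-C)\lambda_l\in E_e\qquad\text{for all }C\in\R.
\end{equation}
Indeed, first correct the values of~$q$ on $Z_e\cap T_0$, and then subtract a large multiple of~$l$ from the $l$th coefficient.

\medskip
The tree $G$ consists of $m$ paths with $N$ edges of length~$1$, glued at a common end~$o$. The path with vertices $o=(e,0),(e,1),\dots,(e,N)=v_e$ is called \emph{leg}~$e$. Our functions on $G\times H$ depend linearly on a balanced function~$q$ and on real numbers $\tau^e_l$, one for each edge of~$G$. For $v=(e,i)$ put
\[
A(v)=\sum_{l\le i}\tau^e_l\qquad\text{and}\qquad q_v=q+\sum_{l\le i}\tau^e_l\lambda_l .
\]
We require:
\begin{enumerate}
\item[(C1)] $A$ is strictly concave on~$G$.
\item[(C2)] $q_{v_e}\in E_e$ for each~$e$. Each $q_v$ is strictly concave, except that nothing is required of $q_{v_e}$ on the two-edge paths contained in~$Z_e$.
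\end{enumerate}
Write $q_{v_e}=\alpha_e+\beta_eu_e+c_e\lambda$ on~$Z_e$, and set
\[
\gamma_{a_e}=3\Lambda c_e+\beta_e,\qquad \gamma_{b_e}=3\Lambda c_e-\beta_e .
\]
Let $K=\mu'/\Lambda$, and let $\kappa\ge W\ge1$ be constants to be chosen later. Define $\varphi(v,h)=q_v(h)$ if $h$ is a foot or lies in~$T_0$. For a foot~$x$ of ear~$e$, define
\begin{align*}
\varphi(v,x')&=q_v(x') &&\text{for } v=(e,i),\\
\varphi(v,x'')&=q_v(x')+K(N+1-i)\gamma_x &&\text{for } v=(e,i),\\
\varphi(v,y)&=q_v(x)+(1+\kappa i)\big(\varphi(o,y)-q(x)\big) &&\text{for } v=(f,i),\ f\ne e,\ y\in\{x',x''\}.
\end{align*}
We call $\varphi(\cdot,h)$ the \emph{column} of~$h$, and use the same word for the set $V(G)\times\{h\}$. Our last requirement is:
\begin{enumerate}
\item[(C3)] For each foot~$x$ of each ear~$e$, the columns of $x'$ and~$x''$ are strictly concave on~$G$ when the edges of leg~$e$ are given length~$1/W$.
\end{enumerate}
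On each leg, these columns are a positive multiple of~$A$ plus an affine function of~$i$. So, given (C1), condition (C3) only concerns pairs of edges at~$o$.

The functions $\varphi$ satisfying (C1)--(C3) form a convex cone~$\cC$. For a foot $x$ of ear~$e$ and any $v\in G$, the definitions give:
\begin{enumerate}
\item[(R1)] $\varphi(v,x'')-\varphi(v,x')$ has the sign of~$\gamma_x$.
\item[(R2)] $\varphi(v,x')-\varphi(v,x)$ has the sign of $q_{\bar v}(x')-q_{\bar v}(x)=q(x')-q(x)+2\Lambda A(\bar v)$, where $\bar v$ is the vertex of leg~$e$ nearest to~$v$.
\item[(R3)] $\varphi(v,a')-\varphi(v,b')$ and $\varphi(v,a'')-\varphi(v,b'')$ have the sign of~$\beta_e$.
\item[(R4)] $q_{v_e}(x')-q_{v_e}(x)=\gamma_x-\Lambda c_e$.
\end{enumerate}
By (C1), the quantity $A(\bar v)$ in (R2) attains its maximum at every $v\in\Max(A)$.

\begin{lemma}\label{lem:connected}
For every $\varphi\in\cC$, the set $M=\Max(\varphi)$ is connected.
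\end{lemma}

\begin{proof}
Let $U=\Max(A)$. For adjacent $v,w\in G$ we have $q_w-q_v=(A(w)-A(v))\lambda_l$ for some~$l$. Hence $q_v$ is the same function~$q^*$ for all $v\in U$, and for $v\notin U$ the difference $q^*-q_v$ is a non-zero non-negative combination of the~$\lambda_l$. In particular, the columns of the feet and of~$T_0$ expose~$U$. Together with~(C3), this shows that each column meets~$M$ in a connected set, possibly empty. Also $q_v(x')-q_v(x)\le q^*(x')-q^*(x)$ for all~$v$. By (R2), (R4) and~(R1), it follows for a foot~$x$ of ear~$e$ that
\begin{equation}\label{eq:miss}
\text{if $c_e<0$ and $q^*(x')<q^*(x)$, the columns of $x'$ and $x''$ miss $M$.}
\end{equation}

\emph{Case 1: all $c_e$ are negative.} Then $q^*$ is strictly concave. If \eqref{eq:miss} applies to all feet, then $M=U\times\Max(q^*)$. Otherwise $q^*(x')\ge q^*(x)$ for a foot~$x$ of some ear~$e$. By concavity and~\eqref{eq:miss}, $M$ lies in the columns of $x$, $x'$ and~$x''$.

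Suppose that the column of~$x$ meets~$M$. Then $\varphi(v,x')\le\varphi(v,x)$ on~$U$, and thus everywhere by~(R2). So each vertex $(v,x')$ of~$M$ has its neighbor $(v,x)$ in~$M$. Taking $v=v_e$ and using (R4) gives $\gamma_x<0$, so the column of~$x''$ misses~$M$. Hence $M$ is connected. Suppose now that the column of~$x$ misses~$M$. If both other columns meet~$M$, they are equal functions by~(R1). Again $M$ is connected.

\emph{Case 2: $c_e\ge0$ for some~$e$.} Since $q_{(e,N-1)}$ is strictly concave and $q_{v_e}$ is not, $\tau^e_N>0$. Thus $U=\{v_e\}$, and consequently $c_f<0$ for all $f\ne e$. As $q^*=q_{v_e}$ is convex on~$Z_e$, each interior vertex of~$Z_e$ has a neighbor on~$Z_e$ which is at least as high. By~(C2), $q^*$ strictly decreases along all paths leaving~$Z_e$. So \eqref{eq:miss} applies to all other ears.

By symmetry assume $\beta_e\ge0$. If $\beta_e=c_e=0$, then $q^*$ is constant on~$Z_e$, and (R1) and (R2) show that $M$ is the cycle $\{v_e\}\times(Z_e\cup\{a'',b''\})$. Otherwise $\gamma_a>0$, so $\varphi(v_e,a'')>q^*(a')=\max q^*$. By (R1) and~(R3), $M$ is the set exposed by the column of~$a''$, multiplied by $\{a''\}$ if $\beta_e>0$ and by $\{a'',b''\}$ if $\beta_e=0$.
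\end{proof}

\begin{lemma}\label{lem:exposed}
For suitable $W$ and~$\kappa$, the cone $\cC$ exposes $S\times\eps$ whenever $S$ is a vertex or an edge of~$G$, and $\eps$ is a vertex of~$T_0$ or an edge of~$H$.
\end{lemma}

\begin{proof}
We will prescribe $q$ and the numbers $\tau$ on one or two legs only. On each other leg~$e$, take $\tau^e_l=\sigma_l-C$ as in~\eqref{eq:correction}, with $C$ chosen last and very large. Then (C1) and (C2) hold wherever such a leg is involved. Moreover $c_e\to-\infty$ as $C\to\infty$ while $\beta_e$ is fixed, so $\gamma_x<0$ for both feet of ear~$e$.

For~(C3), note that the column of $x''$ is that of~$x'$ plus $\gamma_x$ times a function which is convex, since $\kappa\ge W$. So the condition for~$x''$ follows from that for~$x'$ when $\gamma_x\le0$. In all columns of vertices~$x'$, and in those of vertices $x''$ whose leg is prescribed, the slopes along prescribed legs do not depend on~$C$, and those along the other legs tend to~$-\infty$. Thus the only inequalities at~$o$ left to check are those between two prescribed legs.

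Let $S$ lie on leg~$f$. Put $\theta=i+\frac12$ if $S=\{(f,i)\}$, and $\theta=i$ if $S$ is the $i$th edge of the leg. A function on this leg with successive increments $\theta-l$ exposes~$S$. In the first three cases we prescribe leg~$f$ only, by giving $q_{v_f}$ and~$\tau^f$. The number $\delta>0$ is small.

\emph{(a) $\eps$ lies in~$T$.} Take $\tau^f_l=\delta(\theta-l)$ and $q_{v_f}=g_\eps$ from Lemma~\ref{lem:peaks}. All $q_v$ on leg~$f$ are within $O(\delta)$ of~$g_\eps$, so they are strictly concave. If $\eps$ is an edge, add to~$q_{v_f}$ a non-negative multiple of size $O(\delta)$ of $g_h$, for a suitable endpoint~$h$ of~$\eps$, so that $\varphi$ is constant on $S\times\eps$. (For $\eps=xx'$, by~(R2), this means making $q_{\bar v}(x')=q_{\bar v}(x)$ for $v\in S$.) Now $\Max(A)=S$, and all $c_e$ and all $\gamma_x$ are negative. By Case~1 above, $\varphi$ exposes $S\times\eps$.

\emph{(b) $\eps=a_f'a_f''$, or symmetrically $b_f'b_f''$.} Take the same~$\tau^f$, and let $q_{v_f}$ be a balanced steep extension of $-\lambda+3\Lambda u_f$ from~$Z_f$. Then $\gamma_a=0$ and $\gamma_b<0$, and each $q_v$ on leg~$f$ exposes~$a'$. The columns of $a'$ and~$a''$ are equal and expose~$S$. By Case~1, $\varphi$ exposes $S\times\eps$.

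\emph{(c) $\eps=a_f''b_f''$.} Let $q_{v_f}$ be a balanced steep extension of $\lambda/3$ from~$Z_f$, and take $\tau^f_l=1+\delta(\theta-l)$. Condition~(C2) holds because these numbers are positive, $\tau^f_N>1/3$ and $\lambda_N=\lambda$. Here $K\gamma_a=K\gamma_b=\mu'$, so the column of~$a''$ has increments $\mu'\delta(\theta-l)$ on leg~$f$. By Case~2, $\varphi$ exposes $S\times\eps$.

\emph{(d) $\eps$ is one of the three middle edges of an ear $e\ne f$.} Take $q$ and~$\tau^e$ as given by (b) or~(c) on leg~$e$ for the set $\{o\}\times\eps$. They do not depend on $W$ or~$\kappa$. Let $y\in\eps$, and let $x$ be the foot with $y\in\{x',x''\}$. Then $D=\varphi(o,y)-q(x)$ is positive, the column of~$y$ strictly decreases along leg~$e$, and the two columns of~$\eps$ are equal. With $(\sigma_l)$ as in~\eqref{eq:correction} for ear~$f$, prescribe
\[
\tau^f_l=\sigma_l-C'-\kappa D/\mu .
\]
The increments of the column of~$y$ on leg~$f$ are $\mu\tau^f_l+\kappa D=\mu(\sigma_l-C')$. Choose~$C'$ so that they expose~$S$ on this leg. These increments do not depend on~$\kappa$, so we can fix $W$ large enough for this column to satisfy (C3) between legs $e$ and~$f$.

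Now let $\kappa\to\infty$. Then all $\tau^f_l\to-\infty$, so (C1) and~(C2) hold on both legs, and the feet of ear~$f$ have negative~$\gamma$. For each foot~$z$ with $z'\notin\eps$, we have $q(z')<q(z)$. Indeed, $q$ is strictly concave, it exposes the leaf in~$\eps$ in case~(b), and in case~(c) it takes equal values at the two ends of~$Z_e$ and decreases towards the leaves of all other ears, as $q_{v_e}$ does. Hence the slope of the column of~$z'$ along leg~$e$ stays bounded above, while that along leg~$f$ tends to~$-\infty$. For each foot~$z$ with $z''\notin\eps$, we have $\gamma_z<0$. So (C3) holds for large~$\kappa$. As in (b) or~(c), $\Max(\varphi)$ lies in the two columns of~$\eps$, and therefore equals $S\times\eps$.

There are finitely many pairs $(S,\eps)$, so one~$W$, and then one~$\kappa$, serve for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:subdivision}]
A vertex $h$ of $H$ outside~$T_0$ lies on two edges $\eps$ and~$\eps'$. The sum of functions exposing $S\times\eps$ and $S\times\eps'$ exposes $S\times\{h\}$. With Lemma~\ref{lem:exposed}, this shows that $\cC$ exposes all vertices and edges of $G\times H$. By Lemma~\ref{lem:connected} it is a height system, and Theorem~\ref{theo:cube} applies to $G\times H$ and the cube~$[0,1]^r$.
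\end{proof}

\subsection{Two questions}\label{subsec:questions}

Theorem~\ref{theo:main} and Example~\ref{exm:lower} determine the order of growth of the number of exceptional factors when the mixed squares are planar. In general they leave a gap between $k$ and $2k(k+1)$.

\begin{question}
Can the graph of a $d$-polytope of maximum degree $d+k$ have a factorization with more than $k$ factors which are not simply polytopal?
\end{question}

The proof of Theorem~\ref{theo:subdivision} needs the vertices of degree two, along which the ears are rescaled from one copy of~$H$ to the next. We do not know whether they are necessary.

\begin{question}
Is every connected graph a Cartesian factor of a polytopal graph?
\end{question}

\end{document}
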